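\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ind}{\operatorname{ind}}

\title[Surgery along links with trivial sublinks]{Surgery along links with trivial sublinks and the $Y_k$--equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which $3$--manifolds are obtained from a compact connected oriented $3$--manifold by $\frac1m$--surgery along a link whose sublinks with at most $n$ components are all trivial. For $n\ge3$, they are exactly the results of surgery along tree claspers of degree at least $2n-2$ with null-homotopic leaves. This extends Meilhan's theorem on $(n+1)$--component Brunnian links to any number of components, and gives it a converse. In particular, an integral homology sphere is surgery along such a link in $S^3$ if and only if no finite type invariant of degree $<2n-2$ distinguishes it from $S^3$. We also show that the converse fails for Brunnian links, and for links with a bounded number of components, even if the surgeries may be iterated and reversed.
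\end{abstract}

\maketitle

\section{Introduction}

Ohtsuki's finite type invariants of integral homology spheres \cite{O} are defined by means of surgery along links. Goussarov and Habiro \cite{G,H,GGP} replaced links by claspers, and obtained a theory for all compact connected oriented $3$--manifolds. Surgery along claspers of degree $k$ generates the \emph{$Y_k$--equivalence}, which preserves the finite type invariants of degree $<k$. Conversely, two integral homology spheres on which all these invariants agree, with values in any abelian group, are $Y_k$--equivalent.

Let $L$ be an $l$--component link with null-homologous components in a $3$--manifold $M$. For $m\in\Z^l$, we write $M_{(L,m)}$ for the result of surgery along $L$ with coefficient $\frac1{m_i}$ on the $i^{th}$ component, and call this a \emph{$\frac1m$--surgery}. Set
$$d(2)=1,\qquad d(n)=2n-2\quad\text{for } n\ge3.$$
Meilhan \cite[Theorem 1.1]{M} proved that $M_{(L,m)}$ is $Y_{d(n)}$--equivalent to $M$ when $L$ is an $(n+1)$--component Brunnian link, $n\ge2$. The degree $2n-2$ cannot be raised \cite[Theorem 1.3]{M}. In this paper we ask how much of the $Y_{d(n)}$--equivalence is accounted for by the triviality of sublinks.

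We say that a link is \emph{$n$--unlinked} if each of its sublinks with at most $n$ components is an unlink, that is, bounds disjoint disks. There is no restriction on the total number of components. The $n$--unlinked links with exactly $n+1$ components are the Brunnian ones.

\begin{thm}\label{main}
Let $n\ge2$, and let $M$ and $M'$ be compact connected oriented $3$--manifolds. The following are equivalent.
\begin{enumerate}
\item $M'$ is obtained from $M$ by a $\frac1m$--surgery along an $n$--unlinked link.
\item $M'$ is obtained from $M$ by surgery along an $n$--unlinked link with all coefficients $\pm1$.
\item $M'$ is obtained from $M$ by surgery along disjoint tree claspers of degree at least $d(n)$, all of whose leaves are null-homotopic in $M$.
\end{enumerate}
In particular, these conditions imply that $M$ and $M'$ are $Y_{d(n)}$--equivalent.
\end{thm}

In $S^3$ the condition on the leaves is empty, and we obtain a description of the $Y_k$--equivalence of homology spheres in terms of links alone.

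\begin{thm}\label{spheres}
Let $n\ge3$, and let $\Sigma,\Sigma'$ be integral homology spheres.
\begin{enumerate}
\item $\Sigma$ is $Y_{2n-2}$--equivalent to $S^3$ if and only if it is obtained by $(\pm1)$--surgery along an $n$--unlinked link in $S^3$.
\item $\Sigma$ and $\Sigma'$ are $Y_{2n-2}$--equivalent if and only if some manifold is obtained from each of them by $(\pm1)$--surgery along an $n$--unlinked link.
\end{enumerate}
\end{thm}

\noindent For integral homology spheres, the $Y_{2n-3}$-- and $Y_{2n-2}$--equivalences coincide when $n\ge3$ (see \cite[Section 6.3]{M}). So Theorem \ref{spheres} describes the $Y_k$--equivalence for every $k\ge3$.

One would like to use only Brunnian links here, allowing a sequence of surgeries instead of a single one. This is plausible, since by \cite[Theorem 1.3]{M} Brunnian surgeries rationally span the group of homology spheres $Y_{2n-2}$--equivalent to $S^3$, modulo $Y_{2n-1}$--equivalence. It is nevertheless false. For $r\ge1$, let $\sim_r$ be the equivalence relation generated by diffeomorphisms and by $\frac1m$--surgeries along
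\begin{itemize}
\item Brunnian links with any number $\ge3$ of components, and
\item $2$--unlinked links with at most $r$ components.
\end{itemize}

\begin{thm}\label{negative}
Let $r,k\ge1$. The $Y_k$--equivalence class of any compact connected oriented $3$--manifold contains infinitely many manifolds, no two of which are related by $\sim_r$.
\end{thm}

\noindent Thus Theorems \ref{main} and \ref{spheres} need links with arbitrarily many components, and the implication $(1)\Rightarrow(3)$ cannot be obtained by decomposing a surgery into Brunnian ones. We do not classify manifolds up to $\sim_r$.

For links in $S^3$, a description of $n$--unlinked links by claspers is due to Meilhan, Seida and Yasuhara \cite{MSY}, who call them $(l,n)$--Brunnian. It extends a theorem of Habiro \cite{Hb} and Miyazawa--Yasuhara \cite{MY}. Given such a description, our proof of $(1)\Rightarrow(3)$ follows the strategy of \cite{M}, and uses its theorem on special leaves. The main new points are the converse and Theorem \ref{negative}. Claspers with null-homotopic leaves were related to surgery along links by Garoufalidis and Levine \cite{GL}. Their links are only required to be algebraically split in the universal cover, which is closest to our case $n=2$.

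Theorem \ref{negative} rests on the construction of a finitely generated perfect group in which no nontrivial perfect normal subgroup is normally generated by $r$ elements. Whether a finitely generated perfect group can fail to be normally generated by one element was Wiegold's problem, solved by Chen and Lodha \cite{CL} by a different method. Groups of elementary matrices were proposed for that problem in \cite{MOT}, and the use of algebraic topology in Lie groups for such questions goes back to \cite{GR,Ho}. Our group is a topological analogue of the elementary groups of \cite{V}.

The paper has the following structure. Section \ref{claspers} collects the clasper calculus that we need, and adapts it to claspers with null-homotopic leaves. Section \ref{forward} proves the implication $(1)\Rightarrow(3)$ of Theorem \ref{main}. Section \ref{converse} proves the converse and Theorem \ref{spheres}. Section \ref{brunnian} deduces Theorem \ref{negative} from a statement about groups, which is proved in Section \ref{group}.

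\section{Claspers}\label{claspers}

All $3$--manifolds are compact, connected and oriented, except for covering spaces. Diffeomorphisms preserve the orientation. Manifolds related by surgery have the same boundary, and $\cong$ and $\sim_{Y_k}$ are understood relative to it. We use the terminology of \cite{H} and \cite[Section 2]{M}.

\subsection{Clasper theory for $3$--manifolds}

A \emph{$Y_k$--graph} is a connected clasper without boxes and with $k\ge1$ nodes; $k$ is its \emph{degree}. It is a \emph{$Y_k$--tree} if its edges and nodes form a tree, in which case it has $k+2$ leaves. Leaves are regarded as framed knots. A \emph{forest} is a finite disjoint union of trees, possibly empty, and a \emph{$Y_k$--forest} is a forest whose trees have degree at least $k$. Surgery on $N$ along a clasper $G$ gives a manifold $N_G$. We have $N\sim_{Y_k}N'$ if and only if $N'\cong N_F$ for some $Y_k$--forest $F$.

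To \emph{cut} an edge is to insert in it two small $0$--framed leaves forming a Hopf link. This does not change the result of the surgery (move 2 of \cite[Proposition 2.7]{H}).

A leaf of a tree $T$ is \emph{special} if it bounds an embedded disk whose interior misses $T$. Its framing is arbitrary, and the disks of different special leaves must be disjoint. An \emph{$s$--regular neighborhood} of $T$ is a regular neighborhood of the union of $T$ and these disks. It is a handlebody. A $0$--framed special leaf is \emph{trivial}. If $T$ has a trivial leaf, then $V_T\cong V$ for an $s$--regular neighborhood $V$ \cite[Proposition 3.4]{H}.

\subsection{Clasper theory for links}

Let $L=L_1\cup\dots\cup L_l$ be a link in $M$. A \emph{$C_k$--tree} for $L$ is a tree clasper with $k+1$ leaves, which are $0$--framed and bound disjoint disks. The interiors of the disks miss the tree, but may meet $L$. The case $k=1$, with no node, is allowed. Surgery along a union $F$ of such trees, disjoint together with their disks, gives back $M$ and transforms $L$ into a link $L_F$. A tree one of whose disks misses $L$ does not change $L$, even as a framed link.

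A $C_k$--tree $T$ is \emph{simple} if each disk meets $L$ once. Its \emph{index} $\ind(T)$ is then the set of those $i$ for which $L_i$ meets one of the disks. Surgery along a simple $C_1$--tree is a crossing change.

Surgery along a simple tree $T$ is supported in a ball $B$ around $T$ and its disks, and the tangle $L_T\cap B$ is again parallel to $\partial B$. Indeed, for a $C_1$--tree it is a clasp, and adding a node amounts to replacing one strand by two hooked strands running along it. This has two standard consequences; compare the proof of \cite[Theorem 3.17]{H}.

\begin{lem}\label{sweep}
\begin{enumerate}
\item Let $F$ be a union of disjoint simple trees for $L$. A simple tree $T$ for $L_F$ can be isotoped, through simple trees for $L_F$, out of the balls around the trees of $F$. Then $(L_F)_T=L_{F\cup T}$.
\item If $V$ is a regular neighborhood of a $Y_k$--tree $T$, then $V_T$ is a handlebody.
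\end{enumerate}
\end{lem}

\noindent For (2), note that $V_T$ is the exterior of the tangle produced by a simple $C_{k+1}$--tree.

The next lemma is \cite[Proposition 4.5]{H}, in the form given in \cite[Lemma 2.1]{Y}. It takes place in a ball around $T$ and the crossing, so it holds in any $M$, and in the presence of other trees.

\begin{lem}\label{pass}
Let $T$ be a simple $C_k$--tree for $L$, and let $T'$ be obtained by passing an edge of $T$ across $L_i$. Then $L_T$ is obtained from $L_{T'}$ by surgeries along simple $C_{k+1}$--trees of index $\ind(T)\cup\{i\}$.
\end{lem}

\subsection{Some technical lemmas}

Below, a tilde denotes an isotopic copy of a tree, disjoint from the other tree involved.

\begin{lem}\label{calculus}
Let $T$ be a $Y_k$--tree in a $3$--manifold $N$.
\begin{enumerate}
\item Let $T'$ be a $Y_j$--tree disjoint from $T$. Changing a crossing between an edge or leaf of $T$ and an edge or leaf of $T'$ preserves the $Y_{k+j}$--equivalence class of $N_{T\cup T'}$.
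\item Taking the band sum of an edge of $T$ with a framed knot in $N\setminus T$ preserves the $Y_{k+1}$--equivalence class of $N_T$.
\item Suppose that a band, starting at the point where a leaf $f$ is attached to its edge and otherwise meeting $T$ only at its other end, splits $f$ into two framed knots $f_1,f_2$. Let $T_i$ be $T$ with $f$ replaced by $f_i$. Then $N_T\sim_{Y_{k+1}}N_{T_1\cup\tilde T_2}$.
\item Let $e$ be an edge joining two nodes of $T$. There are trees $T_H$ and $T_X$, equal to $T$ outside a small ball around $e$ and realizing the two other ways of pairing the four adjacent edges, such that $N_T\sim_{Y_{k+1}}N_{T_H\cup\tilde T_X}$.
\item Let $k=1$, and let the leaves of $T$ be $a,b,s$, where $s$ is special with framing $\pm1$. If $T'$ is obtained by replacing $s$ with a parallel copy of $a$, then $N_T\sim_{Y_2}N_{T'}$.
\end{enumerate}
\end{lem}

\noindent Parts (1) and (4) are \cite[Lemmas 2.6 and 2.9]{M}; part (4) is the \emph{IHX relation}. For (2) and (3), see \cite[Appendix E]{O2} or \cite{Ma}. Part (5) is the slide relation of \cite{MM}, applied in an $s$--regular neighborhood of $T$, which is a thickened once-punctured torus.

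\begin{thm}[{\cite[Theorem 3.2]{M}}]\label{special}
Let $T$ be a $Y_k$--tree in $N$ with $s$ special leaves, $k\ge2$. Then $N_T\sim_{Y_j}N$, where $j=k+s$ if $s<k$, $j=2k-1$ if $s=k$, and $j=2k$ if $s>k$.
\end{thm}

\subsection{Null claspers}

Fix $M$, and set $\pi=\pi_1(M)$. A \emph{marked manifold} is a $3$--manifold with a principal $\pi$--bundle. We mark $M$ by its universal cover. A handlebody in a marked manifold $N$ is \emph{null} if the bundle is trivial over it, and a forest is \emph{null} if each of its trees has a null regular neighborhood. A forest in $M$ is null exactly when its leaves are null-homotopic.

If $F$ is a null forest in $N$, then $N_F$ is marked: trivialize the bundle over a regular neighborhood $V$ of each tree $T$, and extend it trivially from $\partial V$ to $V_T$. We write $N\approx_kN'$ if $N'\cong N_F$, as marked manifolds, for some null $Y_k$--forest $F$.

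\begin{lem}\label{null}
Let $N$ be a marked manifold.
\begin{enumerate}
\item If $E,E'$ are forests in a null handlebody $V\subset N$ and $V_E\sim_{Y_k}V_{E'}$, then $N_E\approx_kN_{E'}$.
\item If $E$ is a null forest and $N_E\approx_kN'$, then $N'\cong N_{E\cup F}$ as marked manifolds, for some null $Y_k$--forest $F\subset N$ disjoint from $E$.
\item $\approx_k$ is an equivalence relation.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $V_{E'}\cong(V_E)_F$ with $F$ a $Y_k$--forest. The bundle is trivial over $V_E$, so $F$ is null and the diffeomorphism respects the markings.

For (2), the regions reglued in $N_E$ are handlebodies by Lemma \ref{sweep}. By general position, a forest in $N_E$ can be isotoped off them. Outside them, the markings of $N$ and $N_E$ agree.

Transitivity follows from (2). Symmetry follows by applying (1) to one tree at a time.
\end{proof}

\begin{lem}\label{isotopy}
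Let $E$ be a null $Y_j$--forest in $M$. Let $T,T'$ be null $Y_k$--trees which are disjoint from $E$ and isotopic in $M$. Then $M_{E\cup T}\approx_{k+j}M_{E\cup T'}$.
\end{lem}

\begin{proof}
A generic isotopy passes through $E$ by finitely many crossing changes. For each one, take a regular neighborhood of the two trees involved and a short arc joining the two strands. This is a handlebody whose fundamental group is generated by conjugates of leaves, so it is null. Apply Lemma \ref{calculus}(1) in it, and then Lemma \ref{null}(1).
\end{proof}

\section{$Y_k$--equivalence and surgery along $n$--unlinked links}\label{forward}

In this section we prove the implication $(1)\Rightarrow(3)$ of Theorem \ref{main}.

\subsection{A clasper presentation of $n$--unlinked links}

For $M=S^3$, the first assertion below is contained in \cite{MSY}. We include the argument, which goes back to \cite{MY}, since we need it in every $M$. The disks of a simple tree are always taken to be small meridian disks.

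\begin{prop}\label{presentation}
Let $L$ be an $n$--unlinked link in $M$. There are an unlink $U$, bounding disjoint disks $D_i$, and a union $F$ of disjoint simple trees for $U$, such that $L$ is isotopic to $U_F$ and each index has at least $n+1$ elements. Moreover, we may assume that the edges and nodes of the trees with fewer than $2n$ leaves miss the $D_i$.
\end{prop}

\begin{proof}
List the nonempty subsets of $\{1,\dots,l\}$ with at most $n$ elements as $S_1,S_2,\dots$, in order of nondecreasing size. We show by induction on $j$ that $L$ has a presentation $U_F$ in which no index is among $S_1,\dots,S_j$. The components of $L$ are null-homotopic, so $L$ is obtained from an unlink by crossing changes. With Lemma \ref{sweep}(1), this gives the case $j=0$.

Suppose the presentation given for $j$, and set $S=S_{j+1}$. Write $F=F_S\cup F'$, where $F_S$ consists of the trees of index $S$. Each tree of $F'$ meets a component outside $S$, so it has no effect on the sublink indexed by $S$. Hence $F_S$ transforms the sublink $U_S$ into $L_S$, which is an unlink.

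The disks $D_i$ with $i\notin S$ meet $F_S$ only in edges. Push these edges along $D_i$ and across $U_i$, to obtain $F_S^*$ disjoint from these disks. Then $U^*=U_{F_S^*}$ is the split union of $L_S$ and an unlink, so it is an unlink. By Lemma \ref{pass}, $U_{F_S}$ is obtained from $U^*$ by surgeries along simple trees with indices strictly containing $S$. Finally, $L$ is obtained from $U_{F_S}$ by surgery along $F'$. Lemma \ref{sweep}(1) gives a presentation of $L$, based on $U^*$, which completes the induction.

For the last assertion, take a tree of least degree having an edge which meets some $D_i$, and remove one intersection point by pushing the edge across $U_i$. By Lemmas \ref{pass} and \ref{sweep}(1), this is compensated by adding trees of higher degree, whose indices still have at least $n+1$ elements. The other trees are not moved. In finitely many steps we thus clear all the trees with fewer than $2n$ leaves.
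\end{proof}

\subsection{Proof of $(1)\Rightarrow(3)$}

Take $U$ and $F$ as in Proposition \ref{presentation}. Each tree meets at least two components, so it preserves the $0$--framing of every component. Thus $M_{(L,m)}\cong(M_{(U,m)})_F$.

Identify $M_{(U,m)}$ with $M$ by twisting along the disks $D_i$. Then $F$ becomes a forest $G$ in $M$, and $M_{(L,m)}\cong M_G$. Each leaf of $G$ lies in a ball around some $D_i$, so $G$ is null. Each tree has at least $n+1$ leaves, hence degree at least $n-1$. This settles the case $n=2$.

Let $n\ge3$, and let $T$ be a tree of $G$ of degree $k<2n-2$. Let $s$ be the number of components of $U$ which meet exactly one disk of the corresponding tree of $F$. Counting leaves gives $k+2\ge s+2(n+1-s)$, that is,
$$s\ge2n-k.$$
If $U_i$ is one of these $s$ components, then the tree crosses $D_i$ only once, along a leaf. Twisting along $D_i$ changes only the framing of this leaf. So $T$, considered on its own, has $s$ special leaves.

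Let $V$ be an $s$--regular neighborhood of $T$. It is a null handlebody, and we claim that $V_T\sim_{Y_{2n-2}}V$. Indeed, $k\ge n-1\ge2$, and Theorem \ref{special} applies as follows.
\begin{itemize}
\item If $s<k$, then $k+s\ge2n$.
\item If $s=k$, then $k\ge n$, so $2k-1\ge2n-1$.
\item If $s>k$, then $2k\ge2n-2$.
\end{itemize}
Isotope $V$, with $T$ inside it, off the other trees of $G$. All degrees are at least $n-1$, so by Lemma \ref{isotopy} this preserves the $\approx_{2n-2}$--class of $M_G$. By Lemma \ref{null}(1), so does deleting $T$.

After deleting in this way all the trees of degree less than $2n-2$, we are left with a null $Y_{2n-2}$--forest. Hence $M\approx_{2n-2}M_G$, which is (3). \qed

\section{From null claspers to $n$--unlinked links}\label{converse}

We now prove $(3)\Rightarrow(2)$. The idea is to undo the leaves of a forest by twisting along small circles, each of which affects at most two leaves. Then $n$ circles cannot affect all the leaves of a tree of degree at least $2n-1$. The trees of lower degree will first be put in a normal form.

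\subsection{Clasp systems}

A \emph{clasp system} for a forest $E$ in $M$ is a family of immersed disks $D_f$, bounded by the leaves $f$, with two properties. First, the disks meet the edges and nodes of $E$ only in transverse intersection points with edges, away from the double points. Second, their intersections and self-intersections consist of disjoint clasps. Recall that a \emph{clasp} is a double arc each of whose two preimages, called \emph{clasp arcs}, joins the boundary of a disk to an interior point.

\begin{lem}\label{clasps}
Let $E=E'\cup E''$ be a null forest in $M$, and suppose that $E'$ has a clasp system. After an isotopy, $E$ has a clasp system in which the clasps among leaves of $E'$ are the given ones.
\end{lem}

\begin{proof}
Replace each leaf of $E''$ by a tiny circle. The resulting forest has a clasp system as required. Since the leaves of $E''$ are null-homotopic, $E$ is recovered from it by isotopies, changes of framing, and crossing changes each of which involves a leaf of $E''$. It suffices to carry a clasp system through one such crossing change.

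The crossing change is the band sum of a leaf $f$ of $E''$ with a small meridian of an edge or leaf. Add the band and the meridian disk to $D_f$. The meridian disk contributes one intersection with an edge, or one clasp. Wherever the band passes through a disk $D_g$, we get a ribbon singularity, whose preimage in $D_g$ is an interior arc.

Join $\partial D_g$ to the midpoint of this arc by a path in $D_g$ avoiding the edges and the other singular arcs. This is possible because clasp arcs and interior arcs do not separate the disk. Delete a thin neighborhood of the path from $D_g$. This moves $g$ by an isotopy in the complement of the rest of the forest, and divides the ribbon into two clasps. All the new clasps involve $f$.
\end{proof}

\begin{prop}\label{realize}
Let $E$ be a forest in $M$ with a clasp system. Suppose that each tree of $E$ satisfies one of the following conditions.
\begin{enumerate}
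\item[(a)] It has at least $2n+1$ leaves.
\item[(b)] It has at least $n+1$ leaves, and no clasp has both of its clasp arcs in disks of this tree.
\end{enumerate}
Then $M_E$ is obtained from $M$ by $(\pm1)$--surgery along an $n$--unlinked link.
\end{prop}

\begin{proof}
A small ball around a clasp meets the disks in two half-disks. Undo the clasp inside this ball, so that the half-disks become disjoint. The clasp is restored by $(\pm1)$--surgery along an unknot in the ball, which encircles the two strands and meets each half-disk once. In the same way, undo each intersection of a disk with an edge, after moving it near the boundary of the disk. The corresponding unknot meets only one disk.

We obtain a forest $E_0$ whose leaves bound disjoint embedded disks, with interiors disjoint from $E_0$. Give these leaves the $0$--framing, and frame the edges so that the surgeries restore those of $E$. Restore the framings of the leaves by $(\pm1)$--surgeries along small meridians of the leaves, each of which meets one disk.

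All these unknots lie in disjoint balls, so they form an unlink $U$, with coefficients $\epsilon_i=\pm1$. By construction, $M_E\cong(M_{(U,\epsilon)})_{E_0}$. The trees of $E_0$ are $C$--trees for $U$, in general not simple. Surgery along them gives back $M$, and transforms the framed link $U$ into a framed link $L$. Thus $M_E$ is the result of surgery along $L$.

Let $U_S$ be a sublink with at most $n$ components. Each component meets at most two disks, and at most one disk of any given tree of type (b). So $U_S$ meets at most $2n$ disks in all, and at most $n$ disks of each tree of type (b). Every tree therefore has a disk which misses $U_S$, and $L_S$ is isotopic to $U_S$ as a framed link. Hence $L$ is $n$--unlinked, with coefficients $\epsilon_i$.
\end{proof}

\subsection{Reduction of null trees}

\begin{defi}
Let $T,T_1,\dots,T_p$ be null $Y_k$--trees in $M$. We say that $T$ \emph{reduces} to $T_1,\dots,T_p$ if, for every null forest $E$,
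$$M_{E\cup T}\approx_{k+1}M_{E\cup T_1\cup\dots\cup T_p},$$
where the trees are first isotoped so that the unions are disjoint. If $p=0$, we say that $T$ \emph{vanishes}.
\end{defi}

By Lemma \ref{isotopy}, the choice of isotopies does not matter. Reductions can be composed.

Suppose that a null handlebody $V$ contains $T$ and disjoint isotopic copies of the $T_i$, and that $V_T\sim_{Y_{k+1}}V_{T_1\cup\dots\cup T_p}$. Then $T$ reduces to the $T_i$, by Lemma \ref{null}(1), since $V$ can be isotoped off $E$. Applying Lemma \ref{calculus} and Theorem \ref{special} in regular neighborhoods, we see that the following are reductions:
\begin{itemize}
\item passing an edge across a leaf of the same tree, which is a band sum with a meridian;
\item splitting a leaf into two null-homotopic leaves;
\item the IHX relation, and the slide relation of Lemma \ref{calculus}(5);
\item deleting a tree with a trivial leaf or, if $k\ge2$, with a special leaf.
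\end{itemize}

A \emph{Hopf tree} is a tree obtained by cutting edges of a $Y_k$--graph without leaves. It is null, although the cycles of the graph may be essential in $M$.

\begin{lem}\label{hopf}
A null $Y_k$--tree reduces to Hopf trees if $k\ge2$, and to trees with three special leaves if $k=1$.
\end{lem}

\begin{proof}
Choose a clasp system for the tree, by Lemma \ref{clasps} with $E'=\emptyset$. Remove the intersections of the disks with the edges, by passing edges across leaves.

If a disk contains at least two clasp arcs, split it along an arc which avoids them and leaves at least one on each side. Both resulting trees have fewer clasps. If a disk contains one clasp arc and its leaf is not $0$--framed, split off a small piece of the disk which carries the framing and no clasp arc. One resulting tree has fewer clasps. The other has the same clasps, and this leaf is now $0$--framed.

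We use induction, first on the number of clasps and then on the number of clasped leaves with nonzero framing. We arrive at trees in which each leaf is either special, or belongs to a pair of $0$--framed leaves whose disks meet in one clasp and have no other singularity. Such a pair is a cut edge. If $k\ge2$, the trees with a special leaf vanish, and the others are Hopf trees.

If $k=1$, it remains to show that a tree with such a pair $a,b$ and a special leaf $s$ vanishes. By splitting $s$, we may assume that its framing is $\pm1$. The slide relation replaces $s$ by a parallel copy $a'$ of $a$. The leaves $a$ and $a'$ bound parallel disks, each clasping the disk of $b$ once. Clear the disks of edges, and split $b$ between the two clasps. In one resulting tree $a$ is trivial, and in the other $a'$ is trivial.
\end{proof}

\subsection{Balanced graphs}

Let $\Gamma$ be a $Y_k$--graph without leaves in $M$. The various forests obtained by cutting edges of $\Gamma$ give the same marked manifold. Indeed, each can be changed, inside a regular neighborhood of its trees, into the forest in which all edges are cut. So we may speak of reductions of such graphs. An edge which is not a loop belongs to a spanning tree, so the IHX relation applies to it. It reduces $\Gamma$ to two graphs without leaves.

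A $Y_{2n-2}$--graph without leaves is \emph{balanced} if its nodes can be divided into two sets of $n-1$ nodes, each of which spans a tree. Here a set of nodes \emph{spans} the subgraph formed by all the edges with both ends in it. The two trees are then joined by $n+1$ edges. For abstract trivalent diagrams, the analogue of the next lemma is observed in \cite[Section 3.5]{HM}. We need an argument which never discards a graph with a loop.

\begin{lem}\label{balanced}
For $n\ge2$, a $Y_{2n-2}$--graph without leaves reduces to balanced graphs.
\end{lem}

\begin{proof}
Subdivide a nonseparating edge by a bivalent vertex $o$. Consider a partition of the vertices into two sets $A$ and $C$, such that $A$ consists of $o$ and $j$ nodes and spans a tree, while $C$ spans a connected graph. Such a partition exists for $j=0$. In general, $j+2$ edges join $A$ to $C$. So $C$ has $2n-2-j$ nodes and $3n-4-2j$ edges, and its first Betti number is $n-1-j$. If $j=n-1$, then $C$ spans a tree and, forgetting $o$, the graph is balanced.

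Let $j<n-1$. We reduce to graphs having such a partition with $j+1$ in place of $j$. Let $\delta$ be the least distance, in $C$, from a cycle $Z\subset C$ to a node adjacent to $A$.

Suppose that $\delta=0$. Then some node $v$ has two half-edges on $Z$, and its third edge goes to $A$. If $Z$ were a loop, we would have $C=\{v\}$, whereas $C$ has at least $n\ge2$ nodes. So $C\setminus\{v\}$ is nonempty, and it is connected because the two neighbors of $v$ in $C$ are joined along $Z$. Since $A\cup\{v\}$ spans a tree, we move $v$ to $A$.

Suppose that $\delta>0$. Take a shortest path $v_0,v_1,\dots,v_\delta$ with $v_0\in Z$, and apply the IHX relation to the edge $v_0v_1$. In both resulting graphs, $A$ is unchanged and $C$ is connected. The two half-edges of $Z$ at $v_0$ now lie at different ends of the new edge, so both ends lie on a cycle in $C$. One of these ends carries the edge leading to $v_2$, or to $A$ if $\delta=1$. Thus $\delta$ decreases, and we conclude by induction.
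\end{proof}

\subsection{Proof of Theorem \ref{main}}

Clearly (2) implies (1), and Section \ref{forward} shows that (1) implies (3). Let $F$ be a null $Y_{d(n)}$--forest in $M$.

Suppose first that $n\ge3$. By Lemmas \ref{hopf} and \ref{balanced}, the trees of $F$ of degree $2n-2$ reduce to balanced graphs, which we place disjointly. The trees of higher degree can be deleted up to $\approx_{2n-1}$. In each balanced graph, cut the $n+1$ edges joining the two trees. This gives a forest $E'$ of trees with $n+1$ leaves, and $M_{E'}\approx_{2n-1}M_F$. The small disks bounded by the new leaves form a clasp system for $E'$, in which every clasp joins two different trees.

By Lemma \ref{null}(2), we have
$$M_F\cong M_{E'\cup E''},$$
where $E''$ is a null $Y_{2n-1}$--forest. Its trees have at least $2n+1$ leaves. Lemma \ref{clasps} gives a clasp system for $E'\cup E''$ in which the trees of $E'$ are of type (b) and those of $E''$ are of type (a). Proposition \ref{realize} now gives (2).

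For $n=2$ there is one preliminary step. By Lemmas \ref{hopf} and \ref{null}(2), $M_F\cong M_{E_1\cup F_2}$, where $F_2$ is a null $Y_2$--forest, and $E_1$ consists of $Y_1$--trees whose leaves bound pairwise disjoint disks. Keeping $E_1$ fixed, reduce the trees of degree $2$ in $F_2$ to balanced graphs. Cut these graphs as above, at points away from the disks of $E_1$, and let $E'$ be the union of $E_1$ and the resulting trees. Every tree of $E'$ has $3=n+1$ leaves and is of type (b), and $M_{E'}\approx_3M_F$. We conclude as before. \qed

\subsection{Proof of Theorem \ref{spheres}}

Every forest in $S^3$ is null, so (1) follows from Theorem \ref{main}. So does the `if' part of (2).

Suppose that $\Sigma\sim_{Y_{2n-2}}\Sigma'$. For each $k$, the $Y_k$--equivalence classes of integral homology spheres form a group under connected sum \cite{G,H}. So there is a homology sphere $\Sigma''$ such that $\Sigma\sharp\Sigma''$ and $\Sigma'\sharp\Sigma''$ are both $Y_{2n-2}$--equivalent to $S^3$. By (1), each of these two sums is $(\pm1)$--surgery along an $n$--unlinked link in $S^3$. Place the first link in a ball in $\Sigma'$, and the second in a ball in $\Sigma$. Both surgeries give $\Sigma\sharp\Sigma'\sharp\Sigma''$. \qed

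\section{An obstruction to surgery along Brunnian links}\label{brunnian}

\subsection{The effect on the fundamental group}

The first assertion of the next lemma is a case of the homology surgery studied in \cite{GL}.

\begin{lem}\label{kernel}
Let $L$ be a $2$--unlinked link in $M$. There is an epimorphism $\pi_1(M_{(L,m)})\to\pi_1(M)$ whose kernel $K$ is perfect, and is normally generated by one meridian of each component of $L$. If $L$ is Brunnian, then $K$ is normally generated by a single meridian.
\end{lem}

\begin{proof}
Let $X$ be the exterior of $L$, with meridians $\mu_i$ and preferred longitudes $\lambda_i$. Let $K_0\subset\pi_1(X)$ be the normal closure of the $\mu_i$. Then $\pi_1(M)=\pi_1(X)/K_0$, and $K_0$ is the fundamental group of the preimage $\tilde X$ of $X$ in the universal cover $\tilde M$.

Lift a disk bounded by $L_i$ to a disk $\tilde D\subset\tilde M$. Any other component of the preimage of $L$ is a null-homotopic circle in $\tilde M$. Its algebraic intersection with $\tilde D$ therefore depends only on $\partial\tilde D$. This number is zero, because for any given $j$ we can choose a disk bounded by $L_i$ whose interior misses $L_j$. It follows that the lifts of $\lambda_i$ are null-homologous in $\tilde X$, that is, $\lambda_i\in[K_0,K_0]$.

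The group $\pi_1(M_{(L,m)})$ is the quotient of $\pi_1(X)$ by the relations $\mu_i=\lambda_i^{-m_i}$. So it maps onto $\pi_1(M)$, with kernel the image $K$ of $K_0$. The relations show that each $\mu_i$ lies in $[K,K]$, hence $K$ is perfect.

Suppose that $L$ is Brunnian. Killing $\mu_1$ in $\pi_1(X)$ gives the group of the unlink $L\setminus L_1$, in which $\lambda_i=1$ for $i\ge2$. The relations then kill all the $\mu_i$.
\end{proof}

The following proposition is proved in Section \ref{group}.

\begin{prop}\label{H}
For each $r\ge1$ there is a finitely generated perfect group $H$, having a nontrivial finite quotient, with the following property. Let $G$ be a group, and let $K$ be a perfect subgroup which is the normal closure in $G$ of at most $r$ elements. Then every homomorphism $G\to H$ is trivial on $K$.
\end{prop}

\subsection{Proof of Theorem \ref{negative}}

Take $H$ as in Proposition \ref{H}, and an epimorphism $p\colon H\to\Phi$ onto a nontrivial finite group. For a $3$--manifold $M$, let $\nu(M)$ be the number of homomorphisms $\pi_1(M)\to\Phi$ which factor through $p$. This is a positive integer, and
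$$\nu(M\sharp M')=\nu(M)\,\nu(M').$$

Consider one of the surgeries generating $\sim_r$. By Lemma \ref{kernel} and Proposition \ref{H}, every homomorphism $\pi_1(M_{(L,m)})\to H$ factors through the quotient $\pi_1(M)$. Hence $\nu(M_{(L,m)})=\nu(M)$, and $\nu$ is an invariant of $\sim_r$.

Let $x_1,\dots,x_g$ generate $H$. Since $H$ is perfect, $x_i=w_i(x_1,\dots,x_g)$ for words $w_i$ in the commutator subgroup of the free group. Build a $4$--manifold $W$ from a $0$--handle, $g$ $1$--handles, and $g$ $2$--handles attached along curves representing the words $x_i^{-1}w_i$. Then $W$ is acyclic, so $\Sigma_0=\partial W$ is an integral homology sphere. The dual handles have index at least $2$, so we have epimorphisms
$$\pi_1(\Sigma_0)\longrightarrow\pi_1(W)\longrightarrow H.$$
Thus $\nu(\Sigma_0)\ge2$.

Choose a homology sphere $\Sigma_1$ such that $\Sigma=\Sigma_0\sharp\Sigma_1$ is $Y_k$--equivalent to $S^3$. Then $\nu(\Sigma)\ge2$. The connected sums of $M$ with $j$ copies of $\Sigma$, for $j\ge0$, are all $Y_k$--equivalent to $M$. On them, $\nu$ takes the distinct values $\nu(M)\nu(\Sigma)^j$. \qed

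\section{The proof of Proposition \ref{H}}\label{group}

The group $H$ will consist of matrix-valued functions on a compact connected space. A Borsuk--Ulam argument will force any $r$ of them to be scalar at a common point.

\subsection{Equivariant functions}

Let $Q=(\Z/2)^4$, and set
$$P_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad P_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
The four $4\times4$ matrices $P_1\otimes I$, $P_2\otimes I$, $I\otimes P_1$ and $I\otimes P_2$ are involutions, and they commute up to sign. Conjugation by them therefore defines an action of $Q$ on the algebra $M_4(\R)$. They generate this algebra, so only scalar matrices are fixed. Hence the space $\mathfrak{sl}_4$ of traceless matrices is a sum of $15$ nontrivial real characters of $Q$.

Let $S$ be the product of four unit spheres of dimension $15r$, with the distance induced from the ambient Euclidean space. The $i^{th}$ generator of $Q$ acts on $S$ by the antipodal map of the $i^{th}$ factor. Every nontrivial element of $Q$ moves every point by a distance at least $2$.

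\begin{lem}\label{BU}
Every continuous $Q$--equivariant map $S\to(\mathfrak{sl}_4)^r$ has a zero.
\end{lem}

\begin{proof}
Such a map is a section of a sum of $15r$ nontrivial real line bundles over $S/Q=(\R P^{15r})^4$. The top Stiefel--Whitney class of this bundle is a product of $15r$ nonzero linear forms in
$$H^*(S/Q;\Z/2)=(\Z/2)[a_1,a_2,a_3,a_4]/(a_1^{15r+1},\dots,a_4^{15r+1}).$$
In degree $15r$ this ring agrees with the polynomial ring, so the product is nonzero.
\end{proof}

\subsection{The group $H$}

Let $\mathcal G$ be the group of continuous $Q$--equivariant maps $S\to SL_4(\R)$, under pointwise multiplication. Call a subset of $S$ \emph{small} if its diameter is less than $2$. Its $Q$--translates are then pairwise disjoint.

Let $E_{ij}$ denote the matrix units. For $i\ne j$ and a continuous function $u\colon S\to\R$ with small support, set
$$e_{ij}(u)(x)=I+\sum_{q\in Q}u(qx)\,(q\cdot E_{ij}).$$
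This map is equivariant. At each point at most one term of the sum is nonzero, so the value is conjugate to an elementary matrix. Thus $e_{ij}(u)\in\mathcal G$.

If $u$ and $v$ are supported in a common small set, and $h,i,j$ are distinct, then
\begin{equation}\label{steinberg}
e_{ij}(u+v)=e_{ij}(u)\,e_{ij}(v),\qquad [e_{ih}(u),e_{hj}(v)]=e_{ij}(uv).
\end{equation}
Indeed, on each translate of that set these are conjugates of the usual identities between elementary matrices, and elsewhere all the terms equal $I$.

Choose a finite partition of unity $(t_a)$ on $S$, with supports of diameter less than $1$. Let $H\subset\mathcal G$ be generated by the finitely many elements $e_{ij}(t_a)$. If the supports of $t_a$ and $t_b$ meet, their union is small. So \eqref{steinberg} gives
$$e_{ij}(t_a)=\prod_be_{ij}(t_at_b)=\prod_b\,[e_{ih}(t_a),e_{hj}(t_b)],$$
where $h\notin\{i,j\}$, and $b$ runs over the indices for which the supports of $t_a$ and $t_b$ meet. Hence $H$ is perfect.

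At any point $x$, some $t_a$ is nonzero. Evaluation at $x$ therefore maps $H$ onto a nontrivial finitely generated linear group. Such a group is residually finite by Mal'cev's theorem, so $H$ has a nontrivial finite quotient.

\subsection{Perfect normal subgroups}

Let $K$ be perfect, and the normal closure in $G$ of $g_1,\dots,g_r$. Let $\rho\colon G\to H$ be a homomorphism, and let $\rho_x\colon G\to SL_4(\R)$ be its evaluation at $x\in S$. Using the operator norm, set
$$\delta(x)=\max_i\|\rho_x(g_i)-I\|.$$
This function is continuous, and we must show that it is identically zero.

First, $\delta$ has a zero. Apply Lemma \ref{BU} to the traceless parts of $\rho(g_1),\dots,\rho(g_r)$. We find a point $x$ at which all the $\rho_x(g_i)$ are scalar. Then $\rho_x(K)$ consists of scalar matrices. Being abelian and perfect, it is trivial, so $\delta(x)=0$.

Next, for $c=1,2$, let $G_c$ be the set of $g\in G$ for which there is a constant $C_g$ such that
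$$\|\rho_x(g)-I\|\le C_g\,\delta(x)^c\quad\text{for all }x\in S.$$
Every element of $H$ is bounded on the compact space $S$, so $G_c$ is a normal subgroup of $G$. Clearly $G_1$ contains the $g_i$, hence it contains $K$. The identity
$$ABA^{-1}B^{-1}-I=\big((A-I)(B-I)-(B-I)(A-I)\big)A^{-1}B^{-1}$$
shows that $[G_1,G_1]\subset G_2$. Therefore $K=[K,K]\subset G_2$, and there is a constant $C>0$ such that $\delta\le C\delta^2$ on $S$.

At each point, then, either $\delta=0$ or $\delta\ge1/C$. Since $S$ is connected and $\delta$ has a zero, $\delta$ vanishes identically. Thus $\rho$ is trivial on $K$, and Proposition \ref{H} is proved. \qed

\end{document}
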